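# Unidirectional topological pumping without hysteresis for a Fermi gas inside a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a half-filled chain of spinless fermions in a lossy cavity with imbalanced pumping. A topological pump with a time-reversal-invariant drive has been found numerically in this system, but it relies on a bistable regime that disappears at strong photon loss. We show that bistability is unnecessary. A time-symmetric train of imbalance pulses pumps one particle every two periods, for any ratio of loss to detuning and any coupling strength, provided that the cavity is slow compared with the band gap. We prove this with the full back-action of the atoms and bound the quantization error, which is exponentially small for a suitable initial state. The fraction of excited atoms attains, in order of magnitude, a lower bound valid for every waveform of fixed sign. The result extends to the quantum master equation in the thermodynamic limit.

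## Introduction

In an optical cavity, atoms help to create the lattice in which they move. A one-dimensional Fermi gas can dimerize spontaneously and become a superradiant Peierls insulator [1]. Periodic driving can switch an atom-cavity system between its two superradiant states, which gives a dissipative time crystal [2,3]. If the two pumping beams are imbalanced, the atoms couple to both quadratures of the cavity field [4]. The field can then circle the origin and drag the atoms along. This was observed with bosons, where the displacement is not quantized [5].

Nie and Zheng [6] studied the fermionic problem. Their mean-field simulations show two superradiant phases, SR-I and SR-II, which overlap in a bistable regime. Sweeping the imbalance slowly back and forth across this regime gives a Thouless pump [7], although the drive is even in time. The mechanism is limited to weak loss, since stronger loss replaces the bistable regime by an unstable phase. It also involves sudden jumps of the field, whose effect on the quantization was not bounded. In related work, a loss-free pump controlled by a quantum spin was studied numerically, with a topological invariant derived for negligible back-action [8], and dissipation was shown to quantize the motion of mechanical kinks [9].

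In this work, we construct a pump that needs no hysteresis. Like that of Ref. [6], it modulates only the imbalance and is even in time. It works for every ratio of loss to detuning, including ratios at which we prove that bistability is absent, and its quantization comes with error bounds. We assume that the cavity is slow compared with the gap. We also prove that this condition is necessary for the fermions to be asymptotically adiabatic, however slowly the system is driven.

## The setup and model

We take the cavity-dependent Rice-Mele model of Ref. [6], with $L$ fermions on a ring of $L$ unit cells:

$$
\begin{aligned}
\hat H={}&-\Delta_c\hat a^\dagger\hat a+J_2\,\mathrm{Im}\,\hat a\sum_j(\hat n_{j,A}-\hat n_{j,B})\\
&+\sum_j\Big[(J_0-J_1\mathrm{Re}\,\hat a)\,\hat c^\dagger_{j,B}\hat c_{j,A}+(J_0+J_1\mathrm{Re}\,\hat a)\,\hat c^\dagger_{j+1,A}\hat c_{j,B}+h.c.\Big].
\end{aligned}\tag{1}
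$$

Photon loss enters through $\partial_t\hat\rho=-i[\hat H,\hat\rho]+\kappa(2\hat a\hat\rho\hat a^\dagger-\{\hat a^\dagger\hat a,\hat\rho\})$. We take $J_0,J_1,\kappa>0$ and $\Delta_c<0$. The coupling $J_2(t)\ge0$ is proportional to the imbalance. Changing its sign mirrors the chain and reverses the current.

With $\omega=\sqrt{\Delta_c^2+\kappa^2}$, define

$$
\gamma=\frac\kappa\omega,\quad \delta=\frac{|\Delta_c|}\omega,\quad g=\frac{LJ_1^2}{J_0\omega},\quad \lambda=\frac{J_2}{2J_1},\quad \varepsilon=\frac{\omega}{4J_0}.
$$

We use the time $\tau=\omega t$ and the field $z=x+iy=J_1\langle\hat a\rangle/J_0$. Placing the B sites at half-integer positions and writing $\theta=k/2$, the Bloch Hamiltonian is $2J_0\,\mathbf d\cdot\boldsymbol\sigma$, where

$$
\mathbf d=(\cos\theta,\;x\sin\theta,\;v),\qquad v=\lambda y,\qquad E=|\mathbf d|,\qquad \mathbf n=\mathbf d/E .
$$

The gap closes only at $x=v=0$.

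Each momentum holds one fermion, described by a unit Bloch vector $\mathbf s(\theta)$. We extend it to the full circle by $\mathbf s(\theta+\pi)=(-s_1,-s_2,s_3)(\theta)$. From now on $\langle\cdot\rangle$ is the average over $\theta$, and $\|\mathbf f\|^2=\langle|\mathbf f|^2\rangle$. For $L\to\infty$ the mean-field equations are

$$
\begin{aligned}
\dot x&=-\gamma x+\delta y+g\lambda\langle s_3\rangle,\\
\dot y&=-\gamma y-\delta x-g\langle s_2\sin\theta\rangle,\\
\varepsilon\,\dot{\mathbf s}&=\mathbf d\times\mathbf s .
\end{aligned}\tag{2}
$$

They are invariant under $z\to-z$ combined with $(s_2,s_3)\to(-s_2,-s_3)$. The charge transported through a bond and the fraction of atoms in the upper band are

$$
Q=\frac1{4\varepsilon}\int\langle\partial_\theta\mathbf d\cdot\mathbf s\rangle\,d\tau,\qquad n_{\rm ex}=\tfrac14\|\mathbf s+\mathbf n\|^2 .\tag{3}
$$

Inserting the filled lower band, $\mathbf s=-\mathbf n$, into the cavity equations gives the *reduced flow*

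$$
\dot x=-\gamma x+(\delta-g\lambda^2\chi_2)y,\qquad \dot y=-\gamma y-(\delta-g\chi_1)x,\tag{4}
$$

with $\chi_1=\langle\sin^2\theta/E\rangle$ and $\chi_2=\langle1/E\rangle$. Its fixed points are exact steady states of Eq. (2) for every $\varepsilon$.

## Balanced case

For $\lambda=0$ we have $\delta y=\dot x+\gamma x$, and Eq. (4) describes a damped particle in a double well:

$$
\ddot x+2\gamma\dot x+U'(x)=0,\qquad U(x)=\tfrac12x^2-g\delta\langle E\rangle .\tag{5}
$$

Here $U'=x(1-g\delta\chi_1)$, and $\chi_1$ decreases strictly from $\infty$ to $0$ as $|x|$ grows. Hence, for every $g>0$, $U$ has a maximum at $0$ and two nondegenerate minima $\pm x_0$. The corresponding attracting fixed points are

$$
\pm z_0=\pm(x_0+iy_0),\qquad y_0=x_0\,\kappa/|\Delta_c|>0 .
$$

The pump uses the fact that a horizontal displacement carries one of these states into the basin of the other.

**Lemma.** *Let $K>x_0$ satisfy*

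$$
U(K-x_0)+\tfrac12\gamma^2K^2<U(0)+2\gamma^2\min(K-x_0,\,x_0)^2 .\tag{6}
$$

*Then the balanced reduced flow starting at $z_0-K$ stays in $x<0$ and converges to $-z_0$. For every $g>0$ and $0<\gamma<1$, Eq. (6) holds on an interval around $K=2x_0$.*

*Proof.* At $K=2x_0$, Eq. (6) reads $U(x_0)<U(0)$, which gives the last claim.

Put $X=-x$, so that $X(0)=K-x_0$ and $\dot X(0)=-\gamma K$. The energy $\mathcal E=\dot X^2/2+U(X)$ obeys $\dot{\mathcal E}=-2\gamma\dot X^2$, and $\mathcal E(0)$ is the left side of Eq. (6).

Suppose that $X\to0$ at a first time $\tau_1\le\infty$. Let $X_*=\min(K-x_0,x_0)$, and consider the motion after the last visit to $X_*$ before $\tau_1$. There $W=\dot X+2\gamma X$ increases, because $\dot W=-U'(X)>0$. Its limit at $\tau_1$ is not positive, so $-\dot X>2\gamma X$ throughout. The energy lost on this stretch is

$$
2\gamma\int_0^{X_*}|\dot X|\,dX\ge2\gamma^2X_*^2 .
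$$

The final energy is at least $U(0)$, which contradicts Eq. (6). Thus $X$ stays positive and does not tend to $0$. The damped motion must converge to a critical point of $U$, so $X\to x_0$. ∎

## Imbalanced case

We next establish two limitations of slow sweeps. The first confirms analytically that strong loss removes the bistable regime, as seen numerically in Ref. [6].

**Proposition 1.** *Let $\kappa\ge(2/\sqrt5)|\Delta_c|$. For every $g$, Eq. (4) has no fixed point with $z\ne0$ in the nonempty range*

$$
\frac{\delta}{1+\gamma}\le\lambda\le\min\Big(1,\frac{\gamma}{2\delta}\Big).
$$

*The SR-I states ($xy>0$) lie below this range and the SR-II states ($xy<0$) lie above it, so they never coexist.*

*Proof.* At a fixed point with $z\neq0$, neither $x$ nor $y$ vanishes. With $p=y/x$, Eq. (4) gives $g\chi_1=\delta+\gamma p>0$ and $g\lambda^2\chi_2=\delta-\gamma/p$. Therefore

$$
\lambda^2=\frac{\chi_1}{\chi_2}\,\frac{\delta-\gamma/p}{\delta+\gamma p}.\tag{7}
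$$

For $p>0$, the last fraction is at most $\delta^2/(1+\gamma)^2$, attained at $p=(1+\gamma)/\delta$. Since $\chi_1<\chi_2$, we get $\lambda<\delta/(1+\gamma)$.

Now let $p<0$ and $\lambda\le1$. If $|x|\le1$, then $1/E$ is nondecreasing in $\sin^2\theta$, so $\chi_1/\chi_2\ge1/2$. If $|x|>1$, then

$$
\frac{\chi_1}{\chi_2}\ge\frac{\min E}{2\max E}\ge\frac{|v|}{2\sqrt{x^2+v^2}} .
$$

In both cases $\chi_1/\chi_2\ge\lambda|p|/(2\sqrt{1+p^2})$, and Eq. (7) yields

$$
\lambda\ge\frac{\delta|p|+\gamma}{2\sqrt{1+p^2}\,(\delta-\gamma|p|)}>\frac\gamma{2\delta}.
$$

The last step uses $\delta|p|+\gamma\ge\gamma\sqrt{1+p^2}$, valid for $|p|<\delta/\gamma$. Finally, the stated range is nonempty when $\gamma\ge2/3$, which is the assumption on $\kappa$. ∎

The second limitation concerns adiabaticity. Every Thouless cycle must cross $x=0$ with $v\neq0$. The cavity imposes a minimum speed on this crossing.

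**Proposition 2.** *Fix $g$, $\gamma$, $R\ge1$ and $v_0>0$. There are $\ell,c>0$ such that the following holds for every $\varepsilon>0$ and every drive $\lambda(\tau)\ge0$. Suppose that a solution of Eq. (2) has $|z|,|v|\le R$ on $[\tau_0-2\ell,\tau_0]$, with $x(\tau_0)=0$ and $|v(\tau_0)|\ge v_0$. Then at some time in this interval*

$$
n_{\rm ex}\ge c\,\frac{\varepsilon^2}{(1+\varepsilon)^2}.\tag{8}
$$

*Proof.* By symmetry take $v(\tau_0)>0$. Let $\mu$ be the maximum of $\|\mathbf s+\mathbf n\|$ on the interval. Since $E\le2R$ and $\mathbf d\times\mathbf n=0$, we have $\|\dot{\mathbf s}\|\le2R\mu/\varepsilon$. Thus $\mathbf n(\tau)$ and $-\mathbf s(\tau)$ both stay within $\bar\mu=2\mu+4R\ell\mu/\varepsilon$ of $\mathbf n(\tau_0)$.

At $\tau_0$ we have $n_2=0$ and $n_3\ge2\zeta$, where $\zeta=v_0/4R$. Suppose that $\bar\mu\le\zeta$. Then on the whole interval

$$
|\langle s_2\sin\theta\rangle|\le\bar\mu,\qquad \langle s_3\rangle\le-\zeta,\qquad |x|\le4R\bar\mu,\qquad v\ge v_1 .
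$$

The third bound follows from $\langle n_2\sin\theta\rangle=x\chi_1$ and $\chi_1\ge1/4R$. The fourth follows from $\langle n_3\rangle\ge\zeta$, with $v_1>0$ defined by $\langle v_1/\sqrt{\cos^2\theta+v_1^2}\rangle=\zeta$.

On the second half of the interval, the equation for $y$ gives

$$
|y|\le y_1=Re^{-\gamma\ell}+(4R+g)\bar\mu/\gamma .
$$

There $\lambda\ge v_1/y_1$, and so $\dot x\le R+y_1-g\zeta v_1/y_1$. Choose $\ell>R$ large and $\mu_0\le\zeta$ small, so that this bound is below $-1$ whenever $\bar\mu\le\mu_0$. In that case $x(\tau_0-\ell)>R$, a contradiction. Hence $\bar\mu>\mu_0$, which gives Eq. (8). ∎

At fixed $g$, $\gamma$, $R$ and $v_0$, slowing the drive therefore cannot make $n_{\rm ex}$ uniformly small. That requires $\varepsilon\to0$.

## Pulse induced unidirectional topological pumping

We drive the imbalance with the pulse train

$$
\lambda(\tau)=\Lambda\sin^{2N}(\pi\tau/T),\qquad g\int_0^T\lambda\,d\tau=K,\tag{9}
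$$

where $N$ is a positive integer and the second equation fixes $\Lambda$. This drive has period $T$ and satisfies $\lambda(-\tau)=\lambda(\tau)$. Let $Q_m$ be the charge transported during $2mT\le\tau\le2(m+1)T$.

**Theorem.** *Fix any $g>0$, any ratio $0<\kappa/|\Delta_c|<\infty$, and any $K>x_0$ satisfying Eq. (6). Take $T$ sufficiently large, and then $N$ sufficiently large. There are a disc $D$ centered at $z_0$ and constants $c,M>0$ such that, for all sufficiently small $\varepsilon$, Eq. (2) has the following properties.*

*(a) There is a closed curve $z_\varepsilon(\tau)$, with $z_\varepsilon(\tau+T)=-z_\varepsilon(\tau)$, that winds once counterclockwise around the origin in time $2T$. Start from any $z(0)\in D$ with the lower band filled. Up to $\tau=c/\varepsilon$, the gap stays open, $n_{\rm ex}\le M\varepsilon^2$, and*

$$
|z(\tau)-z_\varepsilon(\tau)|\le M(2^{-\tau/T}+\varepsilon),\qquad |Q_m+1|\le M(4^{-m}+\varepsilon).\tag{10}
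$$

*(b) If the initial state is the balanced steady state $z_0$, then $\varepsilon$ can be replaced by $\varepsilon^{2N}$ on the right sides of Eq. (10).*

*(c) There is an initial state within $O(\varepsilon)$ of a filled lower band for which, up to $\tau=c/\varepsilon^2$,*

$$
|Q_m+1|\le Me^{-c/\varepsilon}.
$$

The term $4^{-m}$ is a transient, whose sum over all cycles is bounded. By Proposition 2, the order $\varepsilon^2$ of $n_{\rm ex}$ cannot be improved. By Proposition 1, the theorem includes all the ratios $\kappa/|\Delta_c|\ge2/\sqrt5$, where no hysteresis between SR-I and SR-II exists.

The mechanism is as follows. Before a pulse, the field rests near $z_0$, whose imaginary part $y_0$ is nonzero because of the loss. The pulse converts $y_0$ into a large staggered potential $v=\lambda y$, which polarizes the atoms onto one sublattice. The polarized atoms scatter light into the real quadrature and shift $x$ by $-K$. The dimerization thus changes sign while $v$ holds the gap open. After the pulse, the field relaxes to $-z_0$. The next pulse repeats the process on the other sublattice and closes the loop.

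Dissipation is essential here. For $\kappa=0$ the balanced steady state has $y=0$ and $\langle s_3\rangle=0$, so it solves Eq. (2) for every drive and nothing is pumped. Loss supplies the phase shift on which the pulse acts, and it also makes the cycle attracting.

The pulses require $J_2\gg J_1$. A modest imbalance can achieve this in a deep lattice, because $J_2$ is an on-site overlap while $J_1$ is an overlap between neighboring sites. The photon number per atom is $|z|^2/(4g\varepsilon)$, so small $\varepsilon$ corresponds to a strongly populated cavity.

## Proof of the quantization

Below, $c$ and $M$ denote positive constants, independent of $\varepsilon$ and of time, that may change from line to line.

### An attracting cycle of the reduced flow

Let $\varphi_\tau$ be the balanced reduced flow. Choose a closed disc $D$, centered at $z_0$, whose trajectories stay in $x>0$ and converge to $z_0$. Define

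$$
\Pi_\infty(z)=-\varphi_{T/2}\big(\varphi_{T/2}(z)-K\big).
$$

The Lemma and the linear stability of $\pm z_0$ imply that $\Pi_\infty$ tends to the constant $z_0$ in $C^1(D)$ as $T\to\infty$. Fix $T$ so large that $\Pi_\infty$ maps $D$ into the concentric disc of one quarter the radius, with derivative of norm at most $1/4$. We also require that $\varphi_{T/2}(D)$ is close enough to $z_0$ that $0<x<K$ and $y>y_0/2$ there, and that the shifted trajectories stay in $x<0$.

Let $\Pi$ be minus the period map of Eq. (4) with the drive (9). We claim that $\Pi\to\Pi_\infty$ in $C^1(D)$ as $N\to\infty$.

Outside any window $|\tau-T/2|\le w$, the drive tends to zero uniformly. Inside the window, put $X=x+g\int_{T/2-w}^\tau\lambda\,d\tau'$. Then

$$
\dot X=-\gamma x+\delta y+g\langle\lambda(1-v/E)\rangle,\qquad \dot y=-\gamma y-\delta x+g\langle x\sin^2\theta/E\rangle .
$$

Suppose that $|z|\le R$, with $R\ge1$, and that $y\ge y_0/4$. Using $E^2-v^2\le R^2$ and $\lambda\le E/y$, we find for every $\lambda\ge0$

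$$
0\le\lambda\Big(1-\frac vE\Big)\le\frac Ry,\qquad
\Big|\partial_y\frac{\lambda v}E\Big|\le\frac R{y^2},
$$

$$
\Big|\partial_x\frac{\lambda v}E\Big|=\Big|\partial_y\frac{x\sin^2\theta}E\Big|\le\frac1y,\qquad
\Big|\partial_x\frac{x\sin^2\theta}E\Big|\le\frac1E .
$$

Since $|x\sin^2\theta/E|\le1$, the velocities $\dot X$ and $\dot y$ are bounded independently of $N$. For small $w$, the solution therefore remains in such a region throughout the window.

The gap is also bounded below. Where $\lambda\ge1$, we have $E\ge y_0/4$. Where $\lambda\le1$, the pulse has either just begun or almost ended, because it has a single maximum. Then $x$ is within $O(w)+o(1)$ of its entry value, or of that value minus $K$, where $o(1)$ refers to $N\to\infty$. Both values are bounded away from zero.

The Jacobian of the $(X,y)$ system is thus uniformly bounded too. The map across the window is therefore $z\mapsto z-K+O(w)+o(1)$ in $C^1$. Letting $N\to\infty$ and then $w\to0$ proves the claim.

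Fix $N$ so large that $\Pi$ maps $D$ into the concentric disc of one third the radius, with Lipschitz constant at most $1/3$. Along every trajectory from $D$,

$$
x>0\ \text{before the window},\qquad y,v>0\ \text{inside it},\qquad x<0\ \text{after it}.\tag{11}
$$

The trajectories from $\pm D$ over one period fill a compact set $\mathcal K$ of points $(x,y,\tau\bmod T)$, on which $E$ is bounded away from zero.

### The dressed lower band

Write the cavity equations in (2) as $(\dot x,\dot y)=F[\mathbf s]$. For a unit vector field $\mathbf u(\theta,x,y,\tau)$, define

$$
\mathcal D\mathbf u=\partial_\tau\mathbf u+(F[\mathbf u]\cdot\nabla)\mathbf u,\qquad \mathbf r=\varepsilon\mathcal D\mathbf u-\mathbf d\times\mathbf u ,
$$

where $\nabla=(\partial_x,\partial_y)$. If $\mathbf r$ vanished, the relation $\mathbf s=\mathbf u$ would be preserved exactly. We make $\mathbf r$ exponentially small by the slow-manifold iteration of Neishtadt and MacKay, as developed in Ref. [10].

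Set $\mathbf u=\boldsymbol\eta-\sqrt{1-\boldsymbol\eta\cdot\boldsymbol\eta}\;\mathbf n$ with $\boldsymbol\eta\cdot\mathbf n=0$, and define

$$
\Phi(\boldsymbol\eta)=-\frac\varepsilon E\,\mathbf n\times\mathcal D\mathbf u .
$$

Then $\mathbf r\cdot\mathbf u=0$ and $\mathbf n\times\mathbf r=E[\boldsymbol\eta-\Phi(\boldsymbol\eta)]$. Hence $|\mathbf r|\le M|\boldsymbol\eta-\Phi(\boldsymbol\eta)|$ for $|\boldsymbol\eta|\le1/2$.

Let $|\cdot|_\rho$ be the supremum norm on the complex $\rho$-neighborhood of $\{\theta\in\mathbb R\}\times\mathcal K$. Choose $\rho_0$ so that $\mathbf n$ and $1/E$ are analytic and bounded for $\rho=2\rho_0$. For $h<\rho\le\rho_0$ and analytic fields of norm at most $1/2$, Cauchy's estimate gives

$$
|\Phi(\boldsymbol\eta)-\Phi(\boldsymbol\eta')|_{\rho-h}\le\frac{M_1\varepsilon}h\,|\boldsymbol\eta-\boldsymbol\eta'|_\rho .
$$

Iterate $\boldsymbol\eta_{j+1}=\Phi(\boldsymbol\eta_j)$ from $\boldsymbol\eta_0=0$, noting that $|\boldsymbol\eta_1|_{\rho_0}=O(\varepsilon)$. Take $2N$ steps with $h=\rho_0/8N$, followed by $\lfloor\rho_0/8M_1\varepsilon\rfloor$ steps with $h=2M_1\varepsilon$. For small $\varepsilon$, every step at least halves the increment, and the total loss of radius is at most $\rho_0/2$. The last iterate satisfies

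$$
\mathbf u=-\mathbf n+O(\varepsilon)\ \text{ in } C^2,\qquad \mathbf r=O(e_\varepsilon),\qquad e_\varepsilon=e^{-c/\varepsilon}.\tag{12}
$$

We absorb inverse powers of $\varepsilon$ into $e_\varepsilon$ by lowering $c$. The iteration preserves reality, periodicity, and the symmetries under $\theta\to\theta+\pi$ and $z\to-z$.

For part (b) we need one more property. Each of the first $2N$ steps gains a factor $O(\varepsilon)$, so $\boldsymbol\eta=\boldsymbol\eta_{2N-1}+O(\varepsilon^{2N})$. The iterate $\boldsymbol\eta_j$ depends on the drive only through $\lambda,\dots,\lambda^{(j)}$ at the same time. For $j\le2N-1$ these vanish at $\tau=0$, so there $\boldsymbol\eta_j$ is the same as for $\lambda\equiv0$. In that case $\boldsymbol\eta_j(z_0)=0$ by induction, because $F[-\mathbf n]$ vanishes at $z_0$. Therefore

$$
\mathbf u+\mathbf n=O(\varepsilon^{2N})\quad\text{at }(z,\tau)=(z_0,0).\tag{13}
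$$

The dressed flow $(\dot x,\dot y)=F[\mathbf u]$ is odd in $z$ and $O(\varepsilon)$-close in $C^1$ to the reduced flow. Minus its period map, $\Pi_\varepsilon$, sends $D$ into the concentric disc of half the radius, with Lipschitz constant at most $1/2$. Its fixed point defines the curve $z_\varepsilon(\tau)$.

This curve inherits Eq. (11). In one period, both $(x,y)$ and $(x,v)$ pass from the right half-plane to the opposite point without meeting the lower vertical axis. Both loops therefore wind once counterclockwise in time $2T$.

### Staying in the dressed band

Along an exact solution, put $\boldsymbol\xi=\mathbf s-\mathbf u(\theta,z(\tau),\tau)$. Equation (2) becomes

$$
(\dot x,\dot y)=F[\mathbf u]+B,\qquad
\dot{\boldsymbol\xi}=\frac{\mathbf d\times\boldsymbol\xi}\varepsilon-(B\cdot\nabla)\mathbf u-\frac{\mathbf r}\varepsilon,\tag{14}
$$

where $B=g\big(\langle\partial_y\mathbf d\cdot\boldsymbol\xi\rangle,-\langle\partial_x\mathbf d\cdot\boldsymbol\xi\rangle\big)$ is the back-action of the deviation. A direct Gronwall estimate would allow $\|\boldsymbol\xi\|$ to grow at a rate of order one. We now reduce this rate to $O(\varepsilon)$.

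Both $\mathbf s$ and $\mathbf u$ are unit vectors, so $\mathbf u\cdot\boldsymbol\xi=-|\boldsymbol\xi|^2/2$. With Eq. (12), this gives

$$
\langle|\mathbf n\cdot\boldsymbol\xi|\rangle\le M(\varepsilon+\|\boldsymbol\xi\|)\|\boldsymbol\xi\| .\tag{15}
$$

For $j\in\{x,y,\theta\}$, define $A_j=(\partial_j\mathbf n+i\,\mathbf n\times\partial_j\mathbf n)\cdot\boldsymbol\xi$. By Eq. (14),

$$
\dot A_j=\frac{iE}\varepsilon A_j+O(|\boldsymbol\xi|+\|\boldsymbol\xi\|+e_\varepsilon).\tag{16}
$$

Let a tilde denote evaluation at a second angle $\tilde\theta$, and let $\langle\!\langle\cdot\rangle\!\rangle$ average over both angles. Using $\partial_j\mathbf d=E\,\partial_j\mathbf n+\mathbf n\,\partial_jE$ and Eqs. (12), (14) and (15), we obtain

$$
\frac12\frac d{d\tau}\|\boldsymbol\xi\|^2=g\langle\!\langle(\tilde E-E)\,\mathrm{Re}A_x\,\mathrm{Re}\tilde A_y\rangle\!\rangle+O(\mathcal R),
$$

where $\mathcal R=(\varepsilon+\|\boldsymbol\xi\|)\|\boldsymbol\xi\|^2+e_\varepsilon\|\boldsymbol\xi\|$.

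The leading term oscillates at the frequencies $(E\pm\tilde E)/\varepsilon$. The difference frequency can vanish, but the prefactor $\tilde E-E$ cancels the resulting small denominator. Indeed, set

$$
G=\frac g2\,\mathrm{Im}\Big\langle\!\!\Big\langle\frac{\tilde E-E}{\tilde E+E}A_x\tilde A_y-A_x\tilde A_y^*\Big\rangle\!\!\Big\rangle=O(\|\boldsymbol\xi\|^2).
$$

By Eq. (16), $\varepsilon\dot G$ equals that leading term up to $O(\mathcal R)$. Thus $I=\|\boldsymbol\xi\|^2/2-\varepsilon G$ is comparable to $\|\boldsymbol\xi\|^2$ and obeys $|\dot I|\le M\mathcal R$. As long as $\|\boldsymbol\xi\|=O(\varepsilon)$ and the trajectory stays near $\mathcal K$, it follows that

$$
\|\boldsymbol\xi(\tau)\|\le2e^{M\varepsilon\tau}\big(\|\boldsymbol\xi(0)\|+e_\varepsilon\big).\tag{17}
$$

Let $\bar\xi$ be the supremum of $\|\boldsymbol\xi\|$ over the time considered. By Eq. (14), the points $z_j=(-1)^jz(jT)$, $j\ge1$, and the initial point $z(0)$ are related by successive applications of $\Pi_\varepsilon$, with an error $O(\bar\xi)$ at each step. They therefore remain in $D$, the trajectory stays near $\mathcal K$, and

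$$
|z(\tau)-z_\varepsilon(\tau)|\le M\big(2^{-\tau/T}|z(0)-z_\varepsilon(0)|+\bar\xi\big).\tag{18}
$$

A continuity argument now closes Eqs. (17) and (18) in the three cases of the theorem:

- **(a)** Equation (12) gives $\|\boldsymbol\xi(0)\|=O(\varepsilon)$, so $\bar\xi=O(\varepsilon)$ up to $\tau=c/\varepsilon$.
- **(b)** Equation (13) gives $\bar\xi=O(\varepsilon^{2N})$ over the same time.
- **(c)** Take $z(0)=z_\varepsilon(0)$ and $\mathbf s(0)=\mathbf u$. Then $\boldsymbol\xi(0)=0$, and $\bar\xi$ is exponentially small up to $\tau=c/\varepsilon^2$, for sufficiently small $c$.

In every case $n_{\rm ex}=O(\varepsilon^2)$.

### The pumped charge

Insert $\mathbf s=\mathbf u+\boldsymbol\xi$ in Eq. (3). The contribution of $\boldsymbol\xi$ has the integrand

$$
\frac1{4\varepsilon}\big\langle\partial_\theta E\;\mathbf n\cdot\boldsymbol\xi+E\,\mathrm{Re}A_\theta\big\rangle
=\frac14\frac d{d\tau}\langle\mathrm{Im}A_\theta\rangle+O(\bar\xi+e_\varepsilon),
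$$

by Eqs. (15) and (16). It therefore adds $O(\bar\xi+e_\varepsilon)$ to $Q_m$.

For the contribution of $\mathbf u$, integrate by parts in $\theta$ and use $\mathbf u\cdot\partial_\theta\mathbf u=0$:

$$
\frac{\langle\partial_\theta\mathbf d\cdot\mathbf u\rangle}{4\varepsilon}
=\frac{\langle\mathbf u\cdot[\partial_\theta\mathbf u\times(\mathbf d\times\mathbf u)]\rangle}{4\varepsilon}
=\frac14\langle\mathbf u\cdot(\partial_\theta\mathbf u\times\mathcal D\mathbf u)\rangle+O(e_\varepsilon).
$$

The last average is Lipschitz in $z$, uniformly in $\varepsilon$. We can therefore evaluate it on $z_\varepsilon$, at the cost given by Eq. (18). On that curve $\mathcal D$ is the total time derivative, and the integral over two periods is

$$
\frac1{8\pi}\int_0^{2T}\!d\tau\int_0^{2\pi}\!d\theta\;\mathbf u\cdot\Big(\partial_\theta\mathbf u\times\frac{d\mathbf u}{d\tau}\Big)=\frac12\deg\mathbf u .
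$$

By Eq. (12), $\deg\mathbf u=-\deg\mathbf n$. Since $(x,v)$ winds once, we may deform it to $(\cos\phi,\sin\phi)$ without closing the gap. The direction $(0,1,0)$ then has exactly two preimages, $(\theta,\phi)=(\pi/2,0)$ and $(3\pi/2,\pi)$. Both are positively oriented, so $\deg\mathbf n=2$. We conclude that

$$
|Q_m+1|\le M\big(4^{-m}|z(0)-z_\varepsilon(0)|+\bar\xi+e_\varepsilon\big).
$$

The three bounds on $\bar\xi$ give (a), (b) and (c). ∎

## Beyond mean field

**Corollary.** *Prepare any of the above initial states as a coherent cavity state times a Slater determinant. At fixed $g$, $\gamma$, $\varepsilon$ and $m$, the expected charge computed from the master equation differs from $Q_m$ by $O(L^{-1/2})$.*

We adapt the counting method of Pickl [11], which Carollo and Lesanovsky applied to open Dicke models [12].

*Proof.* The fermion number at each $k$ is conserved. The interaction is $\sum_k(\hat a^\dagger V_k+h.c.)$, where $V_k=J_1\sigma_2\sin\theta+iJ_2\sigma_3/2$ has norm $O(L^{-1/2})$.

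Solve the mean-field equations on the finite ring. Let $\alpha(t)$ be the cavity amplitude and $P_k(t)$ the projector on the occupied state. Put $\hat b=\hat a-\alpha$ and $\bar P_k=1-P_k$, and define

$$
\mathcal N=\mathrm{Tr}\,\hat\rho\Big(\hat b^\dagger\hat b+\sum_k\bar P_k\Big),\qquad \mathcal N(0)=0 .
$$

The master equation gives

$$
\partial_t\mathcal N=-2\kappa\,\mathrm{Tr}\,\hat\rho\,\hat b^\dagger\hat b+2\,\mathrm{Re}\,\mathrm{Tr}\,\hat\rho\,\hat b^\dagger\sum_kY_k ,
$$

where $Y_k=i[V_k,\bar P_k]-i(V_k-\mathrm{tr}\,P_kV_k)$.

Since $P_kY_kP_k=0$, we can split $\sum_kY_k=S_1+S_2^\dagger$, where both $S_1$ and $S_2$ have the form $\sum_kZ_k\bar P_k$ with single-momentum operators $Z_k$ of norm $O(L^{-1/2})$. The Cauchy-Schwarz inequality gives $\mathrm{Tr}\,\hat\rho\,S_i^\dagger S_i\le M\mathcal N$, and the commutator $[S_2,S_2^\dagger]$ has norm $O(1)$. Hence $\partial_t\mathcal N\le M(\mathcal N+1)$, so $\mathcal N$ is bounded uniformly in $L$ on any finite time interval.

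The current is an average of single-momentum operators and is affine in $\hat b/\sqrt L$ and its adjoint. It therefore differs from its mean-field value by $O(\sqrt{\mathcal N/L})$. Finally, the solution of Eq. (2) is smooth in $\theta$, so replacing momentum sums by integrals costs $O(1/L)$ by Gronwall's inequality. ∎

## Summary

We have shown that a time-symmetric train of imbalance pulses makes a cavity Fermi gas pump one particle every two periods, for any ratio of loss to detuning. The mechanism needs no bistability between SR-I and SR-II. Its quantization is proved with the back-action included, and it holds for the master equation in the thermodynamic limit.

The result has three limits. The thresholds for $T$, $N$ and $\varepsilon$ depend on $g$ and $\gamma$, and we have not evaluated them numerically. The bounds cover a long but finite number of cycles, with $L\to\infty$ taken first. The theorem also does not cover fast cavities, such as the detuning $|\Delta_c|=300J_0$ considered in Ref. [6]. There Proposition 2 excludes asymptotically adiabatic pumping at fixed parameters, but it allows approximate pumping, whose accuracy remains to be determined.
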